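\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dev}{dev}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[The Alesker--Verbitsky conjecture in the locally flat case]{The Alesker--Verbitsky conjecture on locally flat HKT manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every compact locally flat HKT manifold with holomorphically trivial canonical bundle is finitely covered by a hypercomplex nilmanifold. We deduce that on these manifolds the quaternionic Monge--Amp\`ere equation is smoothly solvable. This settles the locally flat case of the conjecture of Alesker and Verbitsky in every dimension.
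\end{abstract}

\maketitle

\section{Introduction}
A \emph{hypercomplex manifold} $(M,I,J,K)$ carries three complex structures with $IJ=-JI=K$. They are parallel for a unique torsion-free connection $\nabla$, the \emph{Obata connection}. A metric $g$ that is Hermitian for $I,J,K$ corresponds to a q-positive form $\Omega$ of type $(2,0)$ on $(M,I)$, and $g$ is called \emph{HKT} when $\partial\Omega=0$ \cite{GP}. We write $4n$ for the real dimension of $M$ and set $\partial_J=J^{-1}\bar\partial J$. The quaternionic counterpart of the Calabi conjecture reads as follows.

\medskip
\noindent{\bf Conjecture (Alesker and Verbitsky \cite{AV10}).} {\em Let $(M,I,J,K,\Omega)$ be a compact connected HKT manifold whose canonical bundle $K_I(M)$ is holomorphically trivial. If $F\in C^\infty(M)$ and $\int_M\e^F\Omega^n=\int_M\Omega^n$, then exactly one $\varphi\in C^\infty(M)$ satisfies}
\begin{equation}\label{QMA}
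(\Omega+\partial\partial_J\varphi)^n=\e^F\Omega^n\,,\qquad \int_M\varphi\,\Omega^n=0\,.
\end{equation}

Under these hypotheses there is a parallel q-positive $(2n,0)$-form $\Theta$, so the holonomy of $\nabla$ lies in ${\rm SL}(n,\H)$ \cite{V07}. Here and below $\int_M\Psi$ stands for $\int_M\Psi\wedge\bar\Theta$.

Uniqueness and the $C^0$ estimate are known \cite{AV10}, and the difficulty lies in the second order estimate. That estimate was obtained by Alesker on flat hyperk\"ahler manifolds \cite{Al}, by Dinew and Sroka on hyperk\"ahler manifolds \cite{DS}, and by Gentili and Vezzoni on locally conformally hyperk\"ahler manifolds \cite{GV}. All three proofs use an auxiliary metric that is parallel, at least locally and up to a conformal factor.

The manifold is \emph{locally flat} if $\nabla$ is flat, that is, if $M$ has an atlas with values in $\H^n$ and quaternionic affine transition maps. For these manifolds Gentili, Trusiani and Vezzoni \cite{GTV} recently constructed a continuous weak solution of \eqref{QMA}. We prove the full conjecture in this setting.

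\begin{thm}\label{main}
The conjecture of Alesker and Verbitsky holds on every compact locally flat HKT manifold with $K_I(M)$ holomorphically trivial.
\end{thm}

In particular the solution of \cite{GTV} is smooth. Taking $\e^F\Omega^n$ proportional to $\Theta$, we also get a balanced Chern--Ricci flat HKT metric in every HKT class \cite{V09}. Theorem \ref{main} is derived from a structure theorem of Bieberbach type, whose proof occupies most of the paper.

\begin{thm}\label{structure}
Let $M$ be a compact connected locally flat HKT manifold with $K_I(M)$ holomorphically trivial. Then a finite cover of $M$ is a nilmanifold with a left-invariant abelian hypercomplex structure. Moreover $\nabla$ is geodesically complete.
\end{thm}

So these affine manifolds are complete and have virtually nilpotent fundamental group, in accordance with the conjectures of Markus and Auslander. The analogous results for Hessian manifolds with parallel volume \cite{CY} and for K\"ahler manifolds with a holomorphic affine connection \cite{IKO} are proved by first solving a Monge--Amp\`ere equation. We have to go in the opposite direction. Flatness is used in an essential way, and we make no claim about the conjecture when $\nabla$ is not flat.

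\smallskip
The proof is organised as follows. We filter $TM$ by parallel subbundles with irreducible quotients, and the aim is to find parallel metrics on the quotients. After the preliminaries of Section \ref{s2}, we construct in Section \ref{s3} a candidate metric $h$ with ${\rm SU}(2)$-invariant curvature. We then prove by induction that $h$ is parallel along each term of the filtration. The HKT condition provides two tools for this, a Hodge-theoretic one (Section \ref{s4}) and a dynamical one (Section \ref{s5}). Section \ref{s6} shows that, if the inductive step fails, the curvature of $h$ degenerates in an extra direction. Section \ref{s7} rules this out by studying the resulting null foliation. The second order estimate follows in Section \ref{s8}. Two lemmas on affine manifolds are deferred to the Appendix.

\section{Preliminaries on locally flat HKT manifolds}\label{s2}
From now on $M$ is as in Theorem \ref{structure}. Since ${\rm SL}(1,\H)$ is compact, for $n=1$ the manifold is flat hyperk\"ahler and both theorems are known. So let $n\ge2$.

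We identify $E=T^{1,0}_IM$ with $(TM,I)$. The word \emph{parallel} refers to $\nabla$ unless another connection is named, and divergences are taken with respect to a parallel volume. Ranks of quaternionic bundles are counted over $\H$. For a flat quaternionic bundle $A$ of rank $k$, we denote by $\theta_A$ a local parallel q-positive section of $\det A=\Lambda^{2k}_\C A$ and by $\Theta_A$ its dual. Both are unique up to a positive constant. If $A$ is a quotient of $E$, then $\Theta_A$ is a $(2k,0)$-form.

A connection $D$ on a complex vector bundle induces the operators $D'=D^{1,0}$ and $D_J=J^{-1}D^{0,1}J$ on bundle-valued $(p,0)$-forms. A Hermitian holomorphic bundle is \emph{hyperholomorphic} if the curvature of its Chern connection $D$ is invariant under the group ${\rm SU}(2)$ of unit quaternions. In this case $D'$ and $D_J$ anticommute and square to zero. In a unitary frame we put $\langle\alpha,\beta\rangle=\sum_a\alpha_a\wedge J^{-1}\bar\beta_a$. Then $\langle\alpha,\alpha\rangle\ge0$ for $(1,0)$-forms, and
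\begin{equation}\label{leibniz}
\partial_J\langle\alpha,\beta\rangle=\langle D_J\alpha,\beta\rangle+(-1)^{\deg\alpha}\langle\alpha,D'\beta\rangle\,.
\end{equation}
By Stokes' theorem, $\int_M\partial\gamma=\int_M\partial_J\gamma=0$. For a holomorphic section $s$ we have
\begin{equation}\label{psh}
\partial\partial_J|s|^2=\langle D's,D's\rangle\,,\qquad \partial\partial_J|s|\ge\frac{\langle D's,D's\rangle}{4|s|}\quad\text{where }s\neq0\,.
\end{equation}
In a line bundle, $\partial\partial_J\log|s|=0$. Next, let $A\subseteq E$ be parallel of rank $k\geq1$ and let $\phi$ be real with $\partial\partial_J\phi=0$. Then
\begin{equation}\label{char}
\partial\partial_J\big(\e^{-\phi}\Theta_{E/A}\big)\wedge\Omega^{k-1}=\e^{-\phi}\,\partial\phi\wedge\partial_J\phi\wedge\Theta_{E/A}\wedge\Omega^{k-1}\ge0\,,
\end{equation}
with equality exactly where $d\phi|_A=0$.

\begin{lem}\label{hodge}
On a hyperholomorphic bundle over $M$, the operators $D'$ and $D_J$ have the same Laplacian with respect to the measure $\Omega^n\wedge\bar\Theta$. A form that is $D'$-exact and $D_J$-closed is $D'D_J$-exact.
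\end{lem}
\begin{proof}
Verbitsky \cite{V02} proved the K\"ahler identities for $\partial$, $\partial_J$ and the Lefschetz operators of $\Omega$ on $\Lambda^{*,0}\otimes K_I^{1/2}$, and $\Theta$ trivialises $K_I^{1/2}$. These identities are of first order. They therefore extend to $D'$ and $D_J$, by using a unitary frame that is $D$-parallel at a point. As $D'$ and $D_J$ anticommute and square to zero, both claims follow as in K\"ahler geometry.
\end{proof}

The HKT condition also gives a conservation law.

\begin{lem}\label{cons}
Let $A$ be a parallel quaternionic subbundle of rank $k$, let $\pi_A$ be the $g$-orthogonal projection onto $A$, and put $\rho_A=\Omega^k(\theta_A)$. If a local vector field $X$ is parallel along $A$, then
\[
X\rho_A=\dv(\rho_A\,\pi_AX)\,,\qquad\text{equivalently}\qquad \dv\big(\rho_A(X-\pi_AX)\big)=\rho_A\dv X\,.
\]
\end{lem}
\begin{proof}
The first identity can be checked on one leaf of $A$ at a time, so we may take $X$ constant. Let $Z=X^{1,0}$. Since $\partial\Omega^k=0$, Cartan's formula gives $\nabla_Z\Omega^k=\partial\iota_Z\Omega^k$. On a leaf of $A$ we have $\iota_Z\Omega^k=\iota_{\pi_AZ}\Omega^k$. Hence $Z\rho_A=\dv(\rho_A\pi_AZ)$, and we take real parts.
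\end{proof}

An affine quaternionic submanifold is again locally flat and HKT. So \eqref{leibniz}--\eqref{char} and Lemma \ref{cons} hold on it as well.

\section{Hyperholomorphic metrics on the graded tangent bundle}\label{s3}
We replace $M$ by a finite normal cover so that the Zariski closure of the linear holonomy in ${\rm GL}(2n,\C)$ is connected. We fix a filtration
\[
0=W_0\subset W_1\subset\dots\subset W_r=E
\]
by parallel quaternionic subbundles whose quotients $V_j=W_j/W_{j-1}$ are irreducible over $\H$, and we set $G=\bigoplus_jV_j$.

Rotating the triple $(I,J,K)$ preserves the HKT condition \cite{GP} and the function $\rho=\Omega^n/\Theta$. The closed form $\Omega^{n-1}\wedge\bar\Theta$ is a constant multiple of $\rho^{-1}{*\bar\Omega}$. Hence $\rho^{-1}{*\omega_L}$ is closed for the fundamental form $\omega_L$ of every induced complex structure $L\in S^2$. In particular $g$ is conformal to a balanced metric. Part (a) of the next lemma is due to Soldatenkov and Verbitsky \cite{SV}.

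\begin{lem}\label{generic}
After a rotation of $(I,J,K)$ the following hold.
\begin{enumerate}
\item[(a)] Every meromorphic function on $(M,I)$ is constant.
\item[(b)] If $\alpha\in\Lambda^{1,0}(V_j)$ and $\nabla_J\alpha=0$, then $\nabla'\alpha$ is $\nabla_J$-exact.
\end{enumerate}
\end{lem}
\begin{proof}
A class $c\in H^2(M,\mathbb Z)$ defines a vector $\delta(c)\in\R^3$ through the linear function $L\mapsto c\cdot[\rho^{-1}{*\omega_L}]$. The class of a non-zero effective divisor of $(M,L)$ has a representative of type $(1,1)$, so its vector $\delta(c)$ is a positive multiple of $L$. Thus (a) fails for at most countably many $L$.

Up to the action of ${\rm SU}(2)$, a rotation replaces $\nabla',\nabla_J$ by another basis of the pencil they span. The complexes $(\Lambda^{*,0}(V_j),\nabla_J+\zeta\nabla')$ form a holomorphic family of elliptic complexes. Locally in $\zeta$, such a family is homotopy equivalent to a holomorphic family of finite-dimensional complexes. Off a discrete set the ranks of the differentials are locally constant, and there every cocycle extends to a holomorphic family of cocycles. Differentiating in $\zeta$ gives (b).
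\end{proof}

We keep this choice of $(I,J,K)$ until the end of Section \ref{s7}. The following argument is modelled on the hyperk\"ahler case \cite{V96}.

\begin{prop}\label{metric}
Each $V_j$, with the holomorphic structure $\nabla^{0,1}$, carries a hyperholomorphic Hermitian metric $h_j$.
\end{prop}
\begin{proof}
The flat bundle $V_j$ is either irreducible over $\C$, or of the form $U\oplus JU$ with $U$ irreducible over $\C$. By Lemma \ref{stable} these summands are stable. The theorem of Li and Yau \cite{LY} provides a Hermitian--Einstein metric on any stable bundle over a compact Gauduchon manifold. We apply it to the balanced metric conformal to $g$. Flat bundles have degree zero, so we obtain $h_j$ whose curvature $R$ has vanishing $\omega_I$-trace.

Write $R=R^-+S(I\cdot,\cdot)$, where $R^-$ is ${\rm SU}(2)$-invariant and $S$ is a $g$-trace-free hyperhermitian form with values in $\mathfrak u(V_j)$. Let $\Omega_J,\Theta_J$ be the analogues of $\Omega,\Theta$ for the complex structure $J$. The $(2,0)$-part of $R$ with respect to $J$ is a constant multiple of the $(2,0)$-form associated with $S$. Diagonalising each component of $S$, we find
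\[
\tr(R\wedge R)\wedge\Omega_J^{n-2}\wedge\bar\Theta_J=c_n|S|^2\,\Omega_J^n\wedge\bar\Theta_J\,,\qquad c_n\ne0\,.
\]
The left-hand side is exact, because $V_j$ is flat and $\Omega_J^{n-2}\wedge\bar\Theta_J$ is closed. Therefore $S=0$.
\end{proof}

Let $h=\bigoplus h_j$, with Chern connection $D=\nabla+\Gamma$ and curvature $R$. In a parallel frame of $G$ we have $\Gamma=h^{-1}\partial h$ and $R=\bar\partial\Gamma$. Moreover
\[
D_J=\nabla_J\,,\qquad D_J\Gamma=0\,,\qquad D'\Gamma=\Gamma\wedge\Gamma\,.
\]
We write $\Gamma_v\in\End G$ for the value of $\Gamma$ on $v\in E$, and $\Gamma^j$ for the component in $\End V_j$. Our goal is to prove that $\Gamma=0$.

Norms on determinant bundles are those induced by $h$. Since $\partial\partial_J\log|\Theta|=0$, the norm $|\Theta|$ is constant. In a flat chart $R$ is trace-free for the Euclidean metric too. This is an analytic elliptic system, so $h$ is real analytic. A $(1,0)$-form killed by $D'$ and $D_J$ is also killed by the Euclidean adjoint of $D_J$, by the K\"ahler identities. Hence harmonic $(1,0)$-forms with values in $V_j$ or $\End V_j$ are real analytic.

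\section{Harmonic forms and the connection form}\label{s4}
Here we show that if $h$ is parallel along $W_i$, then $\Gamma^1,\dots,\Gamma^i$ are exact. We first replace the identity of $E$ by a harmonic form, using the formality argument of \cite{DGMS}.

\begin{lem}\label{coframe}
There are harmonic forms $\alpha_j\in\Lambda^{1,0}(V_j)$ such that, for every $i$, the map $(\alpha_1,\dots,\alpha_i)\colon W_i\to V_1\oplus\dots\oplus V_i$ is invertible over a dense open set.
\end{lem}
\begin{proof}
The identity $\eta\in\Lambda^{1,0}(E)$ is $\nabla_J$-closed. So $(s,t)\mapsto(\nabla_Js+\eta\wedge t,\partial_Jt)$ is a differential on forms with values in $E\oplus V_{r+1}$, where $V_{r+1}=\C$. In a smooth splitting of the filtration it equals $D_J+a$. Here $a=\sum_{l\ge1}a_l$, the term $a_l$ maps $V_j$ to $V_{j-l}$, and $D_Ja+a\wedge a=0$.

Suppose that $D'a_l=0$ for $l<m$. Then $D_JD'a_m=D'\sum_l a_l\wedge a_{m-l}=0$, so $D'a_m=D'D_Ju$ by Lemma \ref{hodge}. Changing the splitting by $1-u$ replaces $a_m$ by $a_m-D_Ju$ and leaves the earlier terms unchanged. By induction we may assume $D'a=0$.

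The last column $\beta=(\beta_1,\dots,\beta_r)$ of $a$ consists of the components of $\eta+\nabla_J\xi$ for some section $\xi$ of $E$. As $D'\beta=0$, we can write $\beta=\alpha+D'w$ with $\alpha$ harmonic. We use $\det$ for the top exterior power of a bundle-valued $1$-form, and the subscripts $\le i$ and $>i$ for groups of components. The difference $\det\beta_{>i}-\det\eta_{>i}$ is $D_J$-exact, and $\det\beta_{\le i}-\det\alpha_{\le i}$ is $D'$-exact. Hence
\[
\int_M\det\eta_{>i}\wedge\det\alpha_{\le i}=\int_M\det\beta_{>i}\wedge\det\alpha_{\le i}=\int_M\det\beta=\int_M\det\eta\ne0\,.
\]
So $\alpha_{\le i}|_{W_i}$ is invertible somewhere, and analyticity concludes the proof.
\end{proof}

The next proof is in the spirit of generic vanishing \cite{GL}.

\begin{prop}\label{exact}
If $\Gamma_v=0$ for all $v\in W_i$, then $\Gamma^j$ is $D_J$-exact on $M$ for all $j\le i$, and the metric of $\det W_i$ is parallel.
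\end{prop}
\begin{proof}
Let $W=W_i$ have rank $k\ge1$. Fix $j\le i$ and write $\Gamma^j=\Phi+D_Ju$ with $\Phi$ harmonic. The form $\sigma=\langle\Phi,\Phi\rangle\ge0$ is $\partial_J$-closed. So is $T=|\Theta_{E/W}|^{-1}\Theta_{E/W}\wedge\Omega^{k-1}$, because $h$ is parallel along $W$. By \eqref{leibniz},
\[
\int_M\sigma\wedge T=\int_M\langle\Gamma^j,\Phi\rangle\wedge T=0\,,
\]
and thus $W\subseteq\ker\sigma$. Suppose $\Phi\ne0$. Then the generic rank $\nu$ of $\sigma$ satisfies $1\le\nu\le n-1$.

By Lemma \ref{generic}(b), $\Gamma^j\wedge\alpha_j=-\nabla'\alpha_j$ is $D_J$-exact. Hence $\gamma=\Phi\wedge\alpha_j$ is $D_J$-exact. It is also $D'$-closed, so \eqref{leibniz} gives
\[
\int_M\langle\gamma,\gamma\rangle\wedge\sigma^{\nu-1}\wedge\Omega^{n-\nu-1}=0\,.
\]
Consider a point where $\sigma$ has rank $\nu$. Let $S\subset E^*$ be the annihilator of $\ker\sigma$ and $S'$ its $g$-orthogonal complement. The components of $\Phi$ lie in $S$. So $\gamma=\gamma_0+\gamma_1$, where the form part of $\gamma_0$ is in $\Lambda^2S$ and that of $\gamma_1$ is in $S\wedge S'$. Since $\sigma^{\nu-1}\in\Lambda^{2\nu-2}S$ and $\dim_\C S=2\nu$, all terms of the integrand containing $\gamma_0$ vanish. Choose bases of $S$ and $S'$ that are unitary for $\sigma$ and $\Omega$ respectively. In these bases the remaining term is a negative multiple of $|\gamma_1|^2\Omega^n$.

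It follows that $\gamma_1=0$. Contracting with $v\in W$ gives $\Phi\,\alpha_j(v)=0$. As $\alpha_j(W)=V_j$ generically, we get $\Phi=0$, a contradiction. Thus $\Gamma^j=D_Ju$.

Finally, $\tr\Gamma^j=\partial\log\det h_j$ is $\partial$-closed. So $\partial\partial_J\tr u=0$, the function $\tr u$ is constant, and $\tr\Gamma^j=0$.
\end{proof}

\section{Growth of the metric along geodesics}\label{s5}
This section shows that an HKT metric cannot grow exponentially along a family of geodesics that fills an open set and has polynomially bounded speed. We write $a\lesssim b$ if $a\le p(t)\,b$ for a polynomial $p$ independent of the base point, and $a\approx b$ if $a\lesssim b\lesssim a$.

\begin{prop}\label{growth}
Let $v$ be a smooth vector field on a flat chart $U\subset\H^n$ of $M$ such that the geodesics $H(t,x)=x+tv(x)$ exist in $M$ for all $t\ge0$. Let $g_t(x)$ be the hyperhermitian form on $\H^n$ obtained by transporting $g$ back from $H(t,x)$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Assume that $g_t(v,v)\lesssim1$ and $\lambda_j\approx\e^{2\chi_jt}$ for continuous functions $\chi_j$ on $U$. Then all $\chi_j$ vanish.
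\end{prop}
\begin{proof}
We have $\sum\chi_j=0$, because $\Omega^n/\Theta$ is bounded above and below. Suppose that $\chi_1>0$ somewhere. After shrinking $U$ there are $k<n$ and $\delta>0$ with
\[
\chi:=\chi_1=\dots=\chi_k\ge\delta\,,\qquad\chi_{k+1}\le\chi-\delta\,,\qquad 2k(\sup\chi-\inf\chi)<\delta\,.
\]
We denote the Euclidean norm by $|\cdot|$ and the norm of $g_t$ by $|\cdot|_t$.

For large $t$ let $Q_t$ be the Euclidean orthogonal projection onto the sum of the top $k$ eigenlines of $g_t$. Since $\nabla g$ is bounded, $|\partial_tg_t(w,w')|\lesssim|w|_t|w'|_t$. The perturbation formula for spectral projections gives $|\partial_tQ_t|\lesssim(\lambda_{k+1}/\lambda_k)^{1/2}\lesssim\e^{-\delta t}$. So $Q_t$ converges to a continuous $Q$, with $|Q_t-Q|\lesssim\e^{-\delta t}$.

Fix $x_0\in U$ and let $A$ be the image of $Q(x_0)$. For $x$ near $x_0$ let $\Pi(x)$ be the projection onto $A$ along $\ker Q(x)$. Then
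\begin{equation}\label{split}
|w|_t\approx\e^{\chi t}|w|\quad(w\in A)\,,\qquad |w-\Pi w|_t\lesssim\e^{(\chi-\delta)t}|w|\quad(w\in\H^n)\,.
\end{equation}
We regard $A$ as a parallel subbundle on the universal cover, to which we lift $H$. By \eqref{split}, at $H(t,x)$ we have $\rho_A\approx\e^{2k\chi t}$ and $|\pi_A-\Pi|\lesssim\e^{-\delta t}$.

Consider the real $4k$-form $\omega=\rho_A\,\pi_A^*\vol_A$, where $\vol_A$ is the Euclidean volume form of $A$. The $g$-volume form of $A$ is a constant multiple of $\rho_A^2\vol_A$, and $\nabla g$ is bounded. Hence
\[
|\omega|_g+|d\omega|_g\le C\rho_A^{-1}\,.
\]
Lemma \ref{cons} says that $d\omega$ vanishes whenever $4k$ of its $4k+1$ arguments lie in $A$.

The polynomial $t\mapsto\det_\R(1+t\,\Pi\,dv|_A)$ has constant term $1$, and its coefficients are continuous in $x$. Choose a small ball $B\subset(x_0+A)\cap U$ near $x_0$ on which its degree is constant and its leading coefficient is bounded away from zero. Take $0\le f\in C^\infty_c(B)$ with $f\not\equiv0$, put $H_t=H(t,\cdot)|_B$, and define
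\[
m(t)=\int_Bf\,H_t^*\omega=\int_Bf\,\rho_A\det\nolimits_\R(1+t\,\pi_A\,dv|_A)\,\vol_A\,.
\]
For large $t$ the last determinant has constant sign and is bounded away from zero. Therefore $|m(t)|\gtrsim\e^{2kt\inf\chi}$.

On the other hand, Cartan's formula gives
\[
m'(t)=\int_Bf\,H_t^*(\iota_vd\omega)-\int_Bdf\wedge H_t^*(\iota_v\omega)\,.
\]
Each tangent vector $w=e+t\,dv(e)$, with $e\in A$ a unit vector, satisfies $|w|\lesssim1$. We split it as $\Pi w+(w-\Pi w)$. In the first integrand, the term containing only the parts $\Pi w$ vanishes. By \eqref{split} the other terms are $\lesssim\rho_A^{-1}\e^{(4k\chi-\delta)t}$. The second integrand is $\lesssim\rho_A^{-1}\e^{(4k-1)\chi t}$. So $|m'(t)|$, and with it $|m(t)|$, is $\lesssim\e^{(2k\sup\chi-\delta)t}$. This contradicts the lower bound.
\end{proof}

\section{Degeneracy of the curvature}\label{s6}
In this section and the next we carry out the following inductive step.

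\begin{thm}\label{step}
If $\Gamma_v=0$ for all $v\in W_i$, where $0\le i<r$, then $\Gamma_v=0$ for all $v\in W_{i+1}$.
\end{thm}

Put $W=W_i$, $W'=W_{i+1}$ and $V=W'/W$. The metric of $\det W$ is parallel by Proposition \ref{exact}, so we may take $\theta_W$ to be global. Integrating \eqref{char} for the subbundle $W'$, with $\phi=\log|\Theta_{E/W'}|$, we see that
\begin{equation}\label{dets}
\text{the metrics of $\det(E/W')$ and $\det W'$ are parallel along $W'$.}
\end{equation}

View $h$ as a matrix-valued function in a parallel frame. Let $A_x\subseteq W'_x$ be the largest quaternionic subspace such that $h$, restricted to the leaf of $W'$, is invariant near $x$ under translations in $A_x$. Clearly $A\supseteq W$. By analyticity $A$ is parallel along each leaf of $W'$. Also by analyticity, it is cut out by the linear equations $\partial_{qv}\partial^\alpha h=0$, where $q\in\H$ and $\partial^\alpha$ runs over all derivatives along $W'$. So the set $M_0$ where $A$ has minimal rank is open and is a union of leaves of $W'$, and $A$ is a smooth bundle over it. Theorem \ref{step} amounts to $A=W'$ on $M_0$. We will use the following criterion.

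\begin{lem}\label{liouville}
Let $v\in W'_x$. Suppose that the affine line $q\mapsto x+qv$ is defined on all of $\H$ and that $h$ is parallel along it. Then $v\in A_x$.
\end{lem}
\begin{proof}
A derivative $\partial_{w_1}\cdots\partial_{w_m}h$ in constant directions $w_l\in W'$ depends only on the classes of the $w_l$ in $V$. These classes have constant norm along the line. As $M$ is compact, all such derivatives are bounded on the line.

Let $z_1,z_2$ be standard complex coordinates on $\H v$. The ${\rm SU}(2)$-invariance of $R$ gives
\[
\textstyle\sum_a\partial_a\partial_{\bar a}h=\sum_a\partial_{\bar a}h\;h^{-1}\,\partial_ah
\]
in a neighbourhood of the line. Assume that all derivatives $\partial^\beta h$ of order less than $m$ are constant on the line, and apply $\partial^\alpha$ with $|\alpha|=m\ge1$. Every term on the right contains a factor $\partial_a\partial^\beta h$ or $\partial_{\bar a}\partial^\beta h$ with $|\beta|<m$. So $\partial^\alpha h$ is harmonic on the line, and being bounded it is constant. By induction $\partial_{qv}\partial^\alpha h(x)=0$ for all $q$ and $\alpha$.
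\end{proof}

From now on we suppose, for a contradiction, that $B=W'/A$ has rank $c\ge1$ over $M_0$. For $\xi\in\mathfrak u(G_x)$ let $R_\xi=\tr(\xi R)$, a real ${\rm SU}(2)$-invariant $2$-form. On a leaf of $W'$, the forms $\Gamma$ and $R$ are locally pulled back from the quotient by $A$. So $R_\xi$ descends to $B$.

\begin{prop}\label{degenerate}
For all $x\in M_0$ and $\xi\in\mathfrak u(G_x)$, the form $R_\xi$ is degenerate on $B_x$.
\end{prop}
\begin{proof}
An ${\rm SU}(2)$-invariant real $2$-form on $\H^c$ is a sum of anti-self-dual forms on $c$ orthogonal quaternionic lines. Hence $(-1)^cR_\xi^{2c}\ge0$ on $B$, with equality exactly when $R_\xi$ is degenerate. Let $P(R)$ be the average of $(-1)^cR_\xi^{2c}$ over $|\xi|=1$, so that $P$ is an invariant polynomial. We must show that $P(R)=0$ on $B$.

Let $\phi=\log|\Theta_B|$, and let $\vol_B$ be the leafwise parallel volume form such that $\e^{-2\phi}\vol_B$ has unit norm. On a leaf of $W'$ we have $P(R)=d\,{\rm Re}\,P(\Gamma,R,\dots,R)$, since $R=\bar\partial\Gamma$ and $\dim_\C B=2c$. Write
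\[
P(R)=p\,\e^{-2\phi}\vol_B\,,\qquad{\rm Re}\,P(\Gamma,R,\dots,R)=\iota_X\big(\e^{-2\phi}\vol_B\big)\,.
\]
Then $X$ is a bounded smooth section of $B$ over $M_0$, parallel along $A$, and
\[
\dv X-2X\phi=p\ge0\,.
\]

We consider two lifts of $X$ to $W'$. The lift $X_1$ is $g$-orthogonal to $W$, and its class in $V$ is $h$-orthogonal to $A/W$. This class is parallel along $A$, because $h$ is. The lift $X_2$ is $g$-orthogonal to $A$. Let $\mu_1$ and $\mu_2$ be the measures on $M_0$ with densities $\rho_W$ and $\rho_A/|\theta_A|$ with respect to the parallel volume. Both densities are bounded above and below. By \eqref{dets}, $|\theta_A|$ is a constant multiple of $\e^\phi$ on each leaf of $W'$. Applying Lemma \ref{cons} on these leaves, first to $W$ and then to $A$, we get
\[
\dv_{\mu_1}X_1=\dv X\,,\qquad\dv_{\mu_2}X_2=\dv X-X\phi\,.
\]

Both lifts are bounded and tangent to $W'$, so their flows are complete on $M_0$. In a flat chart both flows project to the flow of $X$. So they permute the leaves of $A$, and they do so in the same way. Let $\mathcal I$ be the $\sigma$-algebra of Borel unions of leaves of $A$. We write $f\mapsto f_t$ for the common action of the two flows on $\mathcal I$-measurable functions. Set $a(t)=\int_0^t(\dv X)_s\,ds$ and $b(t)=\int_0^t(X\phi)_s\,ds$, which are $\mathcal I$-measurable. For every bounded $\mathcal I$-measurable $f$,
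\[
\int f\,d\mu_1=\int f_t\,\e^{a(t)}d\mu_1\,,\qquad\int f\,d\mu_2=\int f_t\,\e^{a(t)-b(t)}d\mu_2\,.
\]
Let $\kappa$ be the density of $\mu_2$ with respect to $\mu_1$ on $\mathcal I$. It is bounded above and below. Comparing the first identity for $f\kappa$ with the second for $f$ gives $\kappa_t=\e^{-b(t)}\kappa$ almost everywhere. Taking $f=\kappa^2$ in the first identity, we obtain
\[
\int\kappa^2d\mu_1=\int\kappa^2\,\e^{a(t)-2b(t)}d\mu_1=\int\kappa^2\exp\Big(\int_0^tp_s\,ds\Big)d\mu_1\,.
\]
As $p$ is continuous and non-negative, $p=0$.
\end{proof}

\section{The null foliation and the structure theorem}\label{s7}
Choose $x_0\in M_0$ and $\xi_0\in\mathfrak u(G_{x_0})$ so that the real rank $4s$ of $R_{\xi_0}|_{W'}$ is as large as possible. Let $Y\to M$ be the compact bundle of all $\xi\in\mathfrak u(G)$ unitarily conjugate to $\xi_0$, and let $2m$ be the real dimension of its fibres. If $\vartheta$ is the connection form of $D$ on the unitary frame bundle, then $d\tr(\xi_0\vartheta)$ descends to a closed $2$-form $\varpi$ on $Y$. This is the usual coupling form. It is the direct sum of a symplectic form on the fibre and of $R_\xi$ on the horizontal space.

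Let $\vol_{E/W'}$ be the unit volume form of $E/W'$, which is closed by \eqref{dets}. Then
\[
\mu=\varpi^{m+2s}\wedge\vol_{E/W'}
\]
is a closed form on $Y$. Let $Y_0\ne\emptyset$ be the open set of points over $M_0$ where $\mu\ne0$, that is, where $R_\xi|_{W'}$ has rank $4s$. On $Y_0$ the kernel of $\mu$ is the horizontal lift of the quaternionic subspace
\[
N=\ker(R_\xi|_{W'})\,,
\]
and it defines a foliation. Let $d$ be the rank of $N$ and put $\fl=N/W\subseteq V$. By Proposition \ref{degenerate},
\begin{equation}\label{bigger}
N\supsetneq A\,.
\end{equation}

\begin{lem}\label{stokes}
The leaves immerse in $M$ as affine quaternionic submanifolds, and they are complete for the metric $g$. Let $\beta$ be a smooth leafwise $(4d-1)$-form on an open union of leaves. If $\beta$ and $d\beta$ are bounded and $d\beta\ge0$, then $d\beta=0$.
\end{lem}
\begin{proof}
The second fundamental form of a quaternionic submanifold is symmetric and $\H$-linear in each argument, so it vanishes. Thus the leaves are affine.

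Let $v$ be a section of $N$ near $y_0\in Y_0$. For $y=(x,\xi)$ let $H_t(y)$ be the horizontal lift of the segment $x+tv(y)$. It stays in the leaf of $y$ as long as it stays in $Y_0$, and during that time $H_t^*\mu=\mu$. By continuity this identity would persist at $y_0$ at a first exit time, so there is no such time. Hence every segment of $M$ tangent to a leaf lifts to that leaf. So the leaves contain affine balls of a uniform radius about each of their points, and they are complete.

Finally, write $\beta=\iota_Z\vol_g$, where $\vol_g$ is the leafwise volume form. The flow of $Z$ is complete, and $d\beta/\vol_g$ is the divergence of $Z$ for the finite measure $|\vol_g\wedge\mu|$. So this function has integral zero.
\end{proof}

\begin{prop}\label{leaves}
On some non-empty open union of leaves we have $\Gamma_v=0$ for all $v\in N$.
\end{prop}
\begin{proof}
In Steps 1--4 all derivatives are taken along the leaves.

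\smallskip
\emph{Step 1: $\fl$ is $D$-parallel and $\tr(\Gamma|_\fl)=0$.} Let $\Theta_N$ be dual to $\theta_W\wedge\theta_\fl$. The form $\beta=\partial_J|\theta_\fl|\wedge\Omega^{d-1}\wedge\bar\Theta_N$ does not depend on the normalisation of $\theta_\fl$, and both $\beta$ and $d\beta$ are bounded. Since $\theta_\fl$ is a holomorphic section of an exterior power of $V$, \eqref{psh} and Lemma \ref{stokes} give $D\theta_\fl=0$. This proves both claims.

We normalise $|\theta_\fl|=1$, so that $\Theta_N$ is global and parallel. Lemma \ref{stokes} now shows that a non-negative leafwise $(2d,0)$-form vanishes if it is $\partial$-exact or $\partial_J$-exact, provided that it and its primitive are bounded.

\smallskip
\emph{Step 2: $\Gamma$ is $D$-parallel.} If $R_{\xi'}|_N\ne0$ for some $\xi'$, then $R_{\xi+\varepsilon\xi'}|_{W'}$ has rank greater than $4s$ for small $\varepsilon\ne0$. This is impossible, so $\bar\partial\Gamma=R=0$ on the leaves. Thus $\Gamma$ is a holomorphic section of the $D$-flat bundle $\fl^*\otimes\End G$. Applying \eqref{psh} and Step 1 to $\partial\partial_J|\Gamma|^2\wedge\Omega^{d-1}$, we see that this section is $D$-parallel.

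\smallskip
\emph{Step 3: the $\Gamma_v$, $v\in\fl$, are semisimple, have $J$-invariant eigenspaces, and commute.} By completeness, for each $v\in\fl$ there is a curve in the leaf, defined for all times, whose velocity modulo $W$ is the $D$-parallel extension of $v$. In a $D$-parallel unitary frame, $\nabla$-transport along this curve is $\e^{t\Gamma_v}$. The antilinear endomorphism $J$ of $G$ is parallel and bounded. Replacing $v$ by its complex multiples, we find that
\[
z\mapsto\e^{z\Gamma_v}\e^{-\bar zS}\,,\qquad S=J\Gamma_vJ^{-1}\,,
\]
is bounded on $\C$.

Let $P_\lambda$ and $Q_\kappa$ be the spectral projections of $\Gamma_v$ and $S$. The bounded function $P_\lambda\e^{z\Gamma_v}\e^{-\bar zS}Q_\kappa$ equals $\e^{z\lambda-\bar z\kappa}$ times a polynomial with constant term $P_\lambda Q_\kappa$. So $P_\lambda Q_\kappa=0$ unless $\kappa=\bar\lambda$, and therefore $P_\lambda=Q_{\bar\lambda}=JP_\lambda J^{-1}$. For $\kappa=\bar\lambda$ the polynomial must be constant, which gives $(\Gamma_v-\lambda)P_\lambda=0$.

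By Step 2, the identity $D'\Gamma=\Gamma\wedge\Gamma$ reads $[\Gamma_v,\Gamma_w]=\Gamma_{\Gamma_vw-\Gamma_wv}$. So the $\Gamma_v$ form a complex Lie algebra of semisimple matrices, and such an algebra is abelian.

\smallskip
\emph{Step 4: the $\Gamma_v$ act trivially on $V_1,\dots,V_i$ and on $\fl$.} For $j\le i$ we have $\Gamma^j=D_Ju$ by Proposition \ref{exact}. On the leaves $D'\Gamma^j=\Gamma^j\wedge\Gamma^j=0$, so $\langle\Gamma^j,\Gamma^j\rangle=\partial_J\langle u,\Gamma^j\rangle$. By Step 1, $\Gamma^j=0$ on the leaves.

Next, decompose $\fl=\bigoplus\fl_\lambda$ into weight spaces, where $\lambda\in\fl^*$ and $\fl_\lambda$ has rank $m_\lambda>0$. These spaces are quaternionic, and they are parallel along the leaves for both $D$ and $\nabla$. We restrict to a non-empty open union of leaves $Y_1$ on which the number of weights is maximal and the projections onto the $\fl_\lambda$ are bounded. There the decomposition is smooth.

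Let $\Theta_\lambda$ be the pull-back of $\Theta_{\fl_\lambda}$ under $N\to\fl_\lambda$, and let $\phi_\lambda=\log|\Theta_{\fl_\lambda}|$. Then $\partial\phi_\lambda=-m_\lambda\lambda$ and $\partial\partial_J\phi_\lambda=0$. We apply \eqref{char} and Step 1 to
\[
\partial\partial_J\sum_{m_\lambda<d}\e^{-\phi_\lambda}\Theta_\lambda\wedge\Omega^{d-1-m_\lambda}\,.
\]
This shows that each $\lambda$ vanishes on $\fl_{\lambda'}$ for all $\lambda'\ne\lambda$. By Step 1 we also have $\sum m_\lambda\lambda=0$. Restricting this relation to $\fl_\lambda$ gives $\lambda=0$.

\smallskip
\emph{Step 5: conclusion.} On a leaf in $Y_1$, parallel transport is isometric on the graded pieces $V_1,\dots,V_i,\fl$ of the tangent bundle. On the tangent bundle itself it is therefore bounded by $C(1+\ell)^r$ along paths of length $\ell$. By Lemma \ref{fried} the universal cover of the leaf is a full affine space, and the speed of its geodesics grows at most polynomially, with uniform constants.

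Suppose that $\Gamma_v\ne0$ for some $v\in N$ at a point of $Y_1$. By Step 3, after multiplying $v$ by a complex number, $\Gamma_v$ has an eigenvalue with positive real part. Using a local section of $Y_1\to M$, extend $v$ to a vector field on an open subset of $M$ with values in $N$. The geodesics $x+tv(x)$ exist for all $t$ and have speed $\lesssim1$. By Step 4 their velocity is $D$-parallel modulo $W$.

Fix a smooth splitting $E\cong G$ and use $D$-parallel unitary frames. Parallel transport $T_t$ along these geodesics then solves a block triangular system, with constant diagonal part $\Gamma_{v(x)}$ and off-diagonal part $\lesssim1$. By variation of constants, $\|\Lambda^lT_t\|\approx\e^{c_lt}$, where $c_l$ is the sum of the $l$ largest real parts of eigenvalues of $\Gamma_{v(x)}$. So the singular values of $T_t$ are $\approx\e^{\chi_jt}$, where the $\chi_j$ are those real parts. This contradicts Proposition \ref{growth}.
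\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
Consider a leaf in $Y_1$. Its universal cover is an affine space, and $h$ is parallel along it by Proposition \ref{leaves}. Lemma \ref{liouville} gives $N\subseteq A$, which contradicts \eqref{bigger}. Hence $A=W'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
By Theorem \ref{step} and induction, $\Gamma=0$. Averaging $h_j$ over $J$, we conclude that
\begin{equation}\label{distal}
\text{every $V_j$ carries a parallel hyperhermitian metric $g_j$.}
\end{equation}
In particular the linear holonomy is distal. Fried \cite{Fr} proved that a closed affine manifold with distal holonomy is finitely covered by a nilmanifold with a complete left-invariant affine structure. The nilpotent group acts with unipotent linear part \cite{FGH}, and its lattice is Zariski dense in it. So it preserves $I,J,K$. Finally, a left-invariant hypercomplex structure on a nilmanifold that admits an HKT metric is abelian \cite{BDV}.
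\end{proof}

\section{Existence of smooth solutions}\label{s8}
We return to the original triple $(I,J,K)$, which does not affect \eqref{distal}. The estimate below is a perturbation of those in \cite{Al,GV}. The logarithmic term in the test function is as in \cite{GV}.

\begin{prop}\label{C2}
Assume \eqref{distal}. Let $\varphi$ be a smooth solution of \eqref{QMA}, and let $\hat g$ be the metric of $\Omega+\partial\partial_J\varphi$. Then $\hat g\le Cg$, where $C$ depends only on the HKT manifold, $\|F\|_{C^2}$ and $\|\varphi\|_{C^0}$.
\end{prop}
\begin{proof}
Split the filtration smoothly and $\H$-linearly, and set $g_\varepsilon=\sum_j\varepsilon^{-2j}g_j$ for $0<\varepsilon<1$. The connection $\nabla$ differs from the direct sum connection by a tensor that lowers the index $j$. So for every local parallel vector field $v\neq0$, the function $b=\log g_\varepsilon(v,v)$ satisfies
\[
|db|_g+|\nabla^2b|_g\le C_0\varepsilon\,,
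\]
with $C_0$ independent of $\varepsilon$ and $v$.

Let $\mathcal Hu$ be the hyperhermitian form corresponding to $\partial\partial_Ju$. Then $\mathcal Hu(v,v)=\Delta_vu$, where $\Delta_v$ is a fixed positive multiple of $\partial_v^2+\partial_{Iv}^2+\partial_{Jv}^2+\partial_{Kv}^2$. Put $Lu=\tr_{\hat g}\mathcal Hu$ and $\tau=\tr_{\hat g}g$, with quaternionic traces, and normalise $|du|^2$ by $L(u^2)=2uLu+2|du|^2$.

Locally $\hat g=\mathcal Hu$ for some potential $u$ \cite{AV06}. So $w=\hat g(v,v)$ satisfies $\mathcal Hw=\Delta_v\hat g$. We apply $\Delta_v$ to the equation $\log\det\hat g=F+\log\det g$. By concavity of $\log\det$,
\[
Lw\ge-C_1\,g(v,v)\,.
\]

Let $a=1+\varphi-\inf\varphi$ and $a_0=\sup a$. Consider a maximum point $(x,v)$, with $v\ne0$, of
\[
Q=\log\hat g(v,v)-\log g_\varepsilon(v,v)-\tfrac12\log a\,,
\]
and extend $v$ to a parallel field near $x$. At $x$ we have $d\log w=db+d\varphi/2a$, so $|d\log w|^2\le2|db|^2+|d\varphi|^2/2a^2$. As $L\varphi=n-\tau$, we get
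\[
\begin{split}
0\ge LQ&\ge-C_1\frac{g(v,v)}w-|d\log w|^2-Lb+\frac{\tau-n}{2a}+\frac{|d\varphi|^2}{2a^2}\\
&\ge-C_1\frac{g(v,v)}w-\frac n2+\Big(\frac1{2a_0}-C_2\varepsilon\Big)\tau\,,
\end{split}
\]
where $C_2$ depends only on $C_0$ and $n$. Fix $\varepsilon\le1/(4a_0C_2)$. If $w\le g(v,v)$ at $x$, then $Q$ is bounded above. Otherwise $\tau(x)$ is bounded. The equation then bounds $\hat g$ at $x$, and again $Q$ is bounded above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Solutions are unique and satisfy a $C^0$ estimate \cite{AV10}. By uniqueness, a solution on a finite normal cover descends to $M$. So we may assume \eqref{distal}. Proposition \ref{C2} then bounds $\partial\partial_J\varphi$ along the continuity path with data $tF+c_t$, where $c_t$ is the normalising constant. On a locally flat HKT manifold these bounds imply a $C^{2,\alpha}$ estimate \cite{Al}, and higher estimates follow from Schauder theory. The continuity method, as in \cite{Al}, gives a smooth solution.
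\end{proof}

\appendix
\section{Technical results}

\subsection{Stability}
We use the following theorem of Goldman and Hirsch \cite{GH}: for a compact affine manifold with parallel volume, the algebraic hull of the affine holonomy group acts transitively on affine space. The first half of the next proof is a special case of Dumitrescu's local homogeneity theorem \cite{Du}.

\begin{lem}\label{stable}
In the setting of Section \ref{s3}, let $E'\subset E''$ be parallel complex subbundles of $E$ such that $U=E''/E'$ is irreducible over $\C$. Then $U$ has no coherent subsheaf of rank strictly between $0$ and ${\rm rk}_\C U$.
\end{lem}
\begin{proof}
Let $\dev\colon\tilde M\to\C^{2n}$ be the developing map. Let $H\subseteq{\rm GL}(2n,\C)$ be the stabiliser of the flag $E'\subset E''$, with Lie algebra $\mathfrak h$. A saturated subsheaf defines an equivariant meromorphic map $f$ from $\tilde M$ to a Grassmannian of $U$. By irreducibility it suffices to show that $f$ is constant. Let $\mathfrak k$ be the Lie algebra of complex affine vector fields with linear part in $\mathfrak h$ that preserve $f$. It is normalised by the affine holonomy group.

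Translating to the origin, regard the $l$-jet of $f$ at $x$ as a point $j^l(x)$ of an algebraic $H$-variety. Let $Z$ be the Zariski closure of $H\cdot j^l(\tilde M)$, which is irreducible. Invariant rational functions on $Z$ induce meromorphic functions on $M$, so they are constant by Lemma \ref{generic}(a). By Rosenlicht's theorem \cite{Ro}, $Z$ has a dense open orbit. Hence at a very general $x$ the differential of every $j^l$ is tangent to the $H$-orbit.

This means that, given $b\in\C^{2n}$, for each $l$ there is $a\in\mathfrak h$ such that the field $b+a(\cdot-x)$ preserves $f$ to order $l$ at $x$. The affine spaces of such $a$ decrease with $l$, so they have a common point. Thus $\mathfrak k$ is transitive at $\dev(x)$.

The set where $\mathfrak k$ is not transitive is then a proper algebraic subset invariant under the affine holonomy. By \cite{GH} it is empty. So the simply connected group of $\mathfrak k$ acts transitively on $\C^{2n}$, with connected stabilisers. It follows that $f=\hat f\circ\dev$ for an equivariant map $\hat f$ defined on $\C^{2n}$.

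By Lie's theorem the radical of $\mathfrak k$ has a non-zero weight space in $U$. The holonomy permutes the finitely many weight spaces, and it preserves each of them because its Zariski closure is connected. So the radical acts on $U$ by scalars. A Levi factor of $\mathfrak k$ fixes some point $y\in\C^{2n}$, and hence preserves the subspace $\hat f(y)$. This subspace is therefore invariant under all of $\mathfrak k$, and $\hat f$ is constant.
\end{proof}

\subsection{Completeness}
The following is a quantitative form of Fried's completeness theorem \cite{Fr}.

\begin{lem}\label{fried}
Let $\mathcal L$ be a simply connected affine manifold with a complete Riemannian metric and a parallel filtration $0=T_0\subset\dots\subset T_l=T\mathcal L$. Suppose that parallel transport along any path of length $\ell$ has norm at most $C$ on each $T_j/T_{j-1}$, and at most $C(1+\ell)^r$ on $T\mathcal L$. Then for every $x\in\mathcal L$ the developing map $\dev\colon\mathcal L\to T_x\mathcal L$, with $\dev(x)=0$, is a diffeomorphism. Moreover ${\rm dist}(x,\dev^{-1}y)$, and hence the norm of parallel transport from $x$ to $\dev^{-1}y$, is bounded by a polynomial in $|y|$ depending only on $C,r,l$.
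\end{lem}
\begin{proof}
Given $y$, we build a path from $x$ in stages $j=l,\dots,1$. Stage $j$ starts at a point $z$ with $e=y-\dev(z)\in T_j$. From $z$ we follow, for unit time, the curve tangent to $T_j$ and orthogonal to $T_{j-1}$ whose developed velocity equals $e$ modulo $T_{j-1}$. Its speed is at most $C|e|$, so it exists by completeness. The new error lies in $T_{j-1}$, and it is bounded by a polynomial in $|y|$ and the length travelled so far.

The path ends at a point $s(y)$ with $\dev s(y)=y$, and its length is polynomially bounded in $|y|$. The map $s$ is a continuous section of the local diffeomorphism $\dev$. Its image is therefore open and closed, and so it is all of $\mathcal L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} {\sc S. Alesker}, Solvability of the quaternionic Monge--Amp\`ere equation on compact manifolds with a flat hyperK\"ahler metric, {\em Adv. Math.} {\bf 241}, 192--219, 2013.

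\bibitem{AV06} {\sc S. Alesker, M. Verbitsky}, Plurisubharmonic functions on hypercomplex manifolds and HKT-geometry, {\em J. Geom. Anal.} {\bf 16}, 375--399, 2006.

\bibitem{AV10} {\sc S. Alesker, M. Verbitsky}, Quaternionic Monge--Amp\`ere equation and Calabi problem for HKT-manifolds, {\em Israel J. Math.} {\bf 176}, 109--138, 2010.

\bibitem{BDV} {\sc M. L. Barberis, I. G. Dotti, M. Verbitsky}, Canonical bundles of complex nilmanifolds, with applications to hypercomplex geometry, {\em Math. Res. Lett.} {\bf 16}, 331--347, 2009.

\bibitem{CY} {\sc S.-Y. Cheng, S.-T. Yau}, The real Monge--Amp\`ere equation and affine flat structures, {\em Proceedings of the 1980 Beijing Symposium on Differential Geometry and Differential Equations}, 339--370, Science Press, 1982.

\bibitem{DGMS} {\sc P. Deligne, P. Griffiths, J. Morgan, D. Sullivan}, Real homotopy theory of K\"ahler manifolds, {\em Invent. Math.} {\bf 29}, 245--274, 1975.

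\bibitem{DS} {\sc S. Dinew, M. Sroka}, On the Alesker--Verbitsky conjecture on hyperK\"ahler manifolds, {\em Geom. Funct. Anal.} {\bf 33}, 875--911, 2023.

\bibitem{Du} {\sc S. Dumitrescu}, Meromorphic almost rigid geometric structures, in {\em Geometry, rigidity, and group actions}, Univ. Chicago Press, 2011; arXiv:0805.4506.

\bibitem{Fr} {\sc D. Fried}, Distality, completeness, and affine structures, {\em J. Differential Geom.} {\bf 24}, 265--273, 1986.

\bibitem{FGH} {\sc D. Fried, W. Goldman, M. W. Hirsch}, Affine manifolds with nilpotent holonomy, {\em Comment. Math. Helv.} {\bf 56}, 487--523, 1981.

\bibitem{GTV} {\sc G. Gentili, A. Trusiani, L. Vezzoni}, Continuous solutions to the quaternionic Monge--Amp\`ere equation on locally flat HKT manifolds, arXiv:2609.21528, 2026.

\bibitem{GV} {\sc G. Gentili, L. Vezzoni}, HKT geometry on locally conformally hyperk\"ahler manifolds, arXiv:2610.07897, 2026.

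\bibitem{GH} {\sc W. M. Goldman, M. W. Hirsch}, Affine manifolds and orbits of algebraic groups, {\em Trans. Amer. Math. Soc.} {\bf 295}, 175--198, 1986.

\bibitem{GP} {\sc G. Grantcharov, Y. S. Poon}, Geometry of hyperK\"ahler connections with torsion, {\em Comm. Math. Phys.} {\bf 213}, 19--37, 2000.

\bibitem{GL} {\sc M. Green, R. Lazarsfeld}, Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville, {\em Invent. Math.} {\bf 90}, 389--407, 1987.

\bibitem{IKO} {\sc M. Inoue, S. Kobayashi, T. Ochiai}, Holomorphic affine connections on compact complex surfaces, {\em J. Fac. Sci. Univ. Tokyo Sect. IA Math.} {\bf 27}, 247--264, 1980.

\bibitem{LY} {\sc J. Li, S.-T. Yau}, Hermitian-Yang-Mills connection on non-K\"ahler manifolds, in {\em Mathematical aspects of string theory}, 560--573, World Scientific, 1987.

\bibitem{Ro} {\sc M. Rosenlicht}, A remark on quotient spaces, {\em An. Acad. Brasil. Ci.} {\bf 35}, 487--489, 1963.

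\bibitem{SV} {\sc A. Soldatenkov, M. Verbitsky}, Subvarieties of hypercomplex manifolds with holonomy in ${\rm SL}(n,\H)$, {\em J. Geom. Phys.} {\bf 62}, 2234--2240, 2012.

\bibitem{V96} {\sc M. Verbitsky}, Hyperholomorphic bundles over a hyperk\"ahler manifold, {\em J. Algebraic Geom.} {\bf 5}, 633--669, 1996.

\bibitem{V02} {\sc M. Verbitsky}, HyperK\"ahler manifolds with torsion, supersymmetry and Hodge theory, {\em Asian J. Math.} {\bf 6}, 679--712, 2002.

\bibitem{V07} {\sc M. Verbitsky}, Hypercomplex manifolds with trivial canonical bundle and their holonomy, {\em Amer. Math. Soc. Transl. Ser. 2} {\bf 221}, 203--211, 2007.

\bibitem{V09} {\sc M. Verbitsky}, Balanced HKT metrics and strong HKT metrics on hypercomplex manifolds, {\em Math. Res. Lett.} {\bf 16}, 735--752, 2009.

\end{thebibliography}
\end{document}
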